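\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{examples}{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cs}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\var}{\text{-var}}
\DeclareMathOperator{\Var}{Var}

\title{Optimal conditions for reflected stochastic delay equations\\ driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
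\maketitle

\begin{abstract}
We study delay equations with normal reflection in the orthant, driven by a fractional Brownian motion with any Hurst parameter $H\in(0,1)$. For $H\ge1/2$, every locally bounded measurable diffusion coefficient gives a unique solution. For $H<1/2$, a modulus of continuity $\omega$ guarantees a solution if and only if $\int_0^1\omega(h)^2h^{1-1/H}\dd h<\infty$. In particular, Lipschitz coefficients are allowed exactly when $H>1/4$. For a non-degenerate scalar coefficient that is regular near the origin, the exact condition is local Sobolev regularity of order $1/(2H)-1$. We also find the optimal order of exponential integrability of the solution.
\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional fractional Brownian motion with Hurst parameter $H\in(0,1)$, indexed by $\R$, and fix a delay $r>0$. This paper concerns the reflected equation
\begin{equation}\label{eq}
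\begin{aligned}
X(t)&=\eta(0)+\int_0^tb(s,X)\dd s+\int_0^t\si\bigl(s,X(s-r)\bigr)\dd W_s+Y(t),&&t\in(0,T],\\
X(t)&=\eta(t),&&t\in[-r,0].
\end{aligned}
\end{equation}
The initial path $\eta$ is continuous with values in $\R^d_+=[0,\infty)^d$, and the drift may depend on the whole past of $X$. The regulator $Y$ keeps $X$ in $\R_+^d$. It is given by Skorokhod's formula
\begin{equation}\label{sk}
Y^i(t)=\max_{0\le s\le t}\bigl(Z^i(s)\bigr)^-,\qquad
Z(t)=\eta(0)+\int_0^tb(s,X)\dd s+\int_0^t\si\bigl(s,X(s-r)\bigr)\dd W_s .
\end{equation}

Equation \eqref{eq} was introduced by Besal\'u and Rovira \cite{BR}, following the Brownian model of Kinnally and Williams \cite{KW}. They proved existence and uniqueness for $H>1/2$, with $\si$ Lipschitz in space and H\"older of order greater than $1-H$ in time. When $\si$ grows like $|x|^\gamma$, their proof that moments are finite needs $H>(2+\gamma)/4$, that is, $H>3/4$ for linear growth. Besal\'u, M\'arquez-Carreras and Rovira \cite{BMR} then treated $1/3<H<1/2$, for a time-independent $\si$ with H\"older continuous derivative, and obtained moments under boundedness assumptions. We know of no result on \eqref{eq} for $H\le1/3$.

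Without reflection, delay equations with regular coefficients were solved for $H>1/2$ in \cite{FR}, for $H>1/3$ in \cite{NNT} and for $H>1/4$ in \cite{TT}; random delays are considered in \cite{Ro}. The value $1/4$ is the threshold of Coutin and Qian \cite{CQ} for the L\'evy area. With reflection but without delay, uniqueness can fail for $H<1/2$, as Gassiat \cite{G} has shown.

Here we determine, for every $H\in(0,1)$, how much continuity of $\si$ is needed. None is needed when $H\ge1/2$. When $H<1/2$, the necessary and sufficient condition on the modulus of continuity is a Dini condition at the exponent $1/(2H)-1$. In the scalar case we also give a criterion for an individual coefficient. It shows that a jump of $\si$ is allowed exactly when $H>1/3$, and that for $H\le1/4$ only constant coefficients survive. The restriction on $H$ for the moments disappears.

To give \eqref{eq} a meaning for all $H$, we integrate by regularization, as in Russo and Vallois \cite{RV}. Fix a probability density $\psi$ of bounded variation supported in $[-1,1]$. For a continuous path $f$ put $f^\ep(t)=\int\psi(v)f(t+\ep v)\dd v$. This is a $C^1$ path, and we write $\dot f^\ep$ for its derivative. The choice $\psi=\1_{[0,1]}$ gives the forward integral, and $\psi=\frac12\1_{[-1,1]}$ gives the symmetric one.

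\begin{definition}\label{def}
The integral $\int_a^tu\dd W$, $t\in[a,a']$, is the limit in probability of $\int_a^tu(s)\dot W^\ep(s)\dd s$ as $\ep\to0$, uniformly in $t$, when this limit exists. A \emph{solution} of \eqref{eq} is a continuous process $X$, not assumed adapted, for which the integral in \eqref{eq} exists and \eqref{eq}--\eqref{sk} hold almost surely.
\end{definition}

Almost surely $W^\ep\to W$ in every H\"older norm of order less than $H$. By the estimate (3.2) of \cite{BR}, the Riemann--Stieltjes solution constructed there is therefore a solution in this sense.

As in \cite{FR,BR}, we proceed by steps of length $r$. On each step the integrand is known in advance, so the stochastic integral is a Lebesgue integral plus a conditional Wiener integral. We borrow this splitting from Hairer and Li \cite{HL}. We then measure increments in $L^2(\mathrm dt)$ rather than uniformly. In that norm every path of bounded variation is regular enough, including the regulator, and nothing is lost at the critical exponent. Necessity comes from a second moment argument and an idea of Jeulin \cite{J}. The exponent $1/(2H)-1$ also appears in the sufficient conditions of Matsuda and Perkowski \cite{MP} for Stratonovich integrals of $f(W)$, and Sobolev regularity of compositions with irregular paths is studied in \cite{HTV}.

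Section~\ref{s2} states the hypotheses and the results. Section~\ref{s3} contains the estimates for the integrals, and Section~\ref{s4} treats a deterministic reflected equation. Existence, uniqueness and integrability are proved in Section~\ref{s5}, and the necessity of the conditions in Section~\ref{s6}. The Appendix constructs a lacunary series used there.

\section{Main results}\label{s2}

Set
\[
\theta=\frac1{2H}-1,\qquad M=\lceil T/r\rceil,\qquad I_k=[(k-1)r,\,kr\wedge T],\quad 1\le k\le M.
\]
On a compact interval $I$ we write $\|f\|_{\infty(I)}$, $\|f\|_{\la(I)}$ and $\|f\|_{q\var(I)}$ for the essential supremum, the $\la$-H\"older norm and the $q$-variation. We omit $I$ when it is clear. Put
\[
[f]_I^2=\int_I\int_I|f(t)-f(s)|^2|t-s|^{2H-2}\dd s\dd t\quad\text{if }H<\tfrac12,\qquad [f]_I=0\quad\text{if }H\ge\tfrac12 .
\]
Let $\ch(I)$ be the space of measurable $f$ with $\|f\|_I:=\|f\|_{\infty(I)}+[f]_I<\infty$. The kernel $|t-s|^{2H-2}$ is integrable over the product of two adjacent intervals. Hence $f\in\ch(I)$ as soon as $I$ is a finite union of intervals $I'$ with $f\in\ch(I')$.

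For $H<1/2$ and an interval $K$, we write $g\in\cs^\theta(K)$ if
\[
\int_K\int_K|g(x)-g(y)|^2|x-y|^{-1-2\theta}\dd x\dd y<\infty .
\]
For $\theta<1$ this is fractional Sobolev regularity of order $\theta$.

A \emph{modulus} is a continuous, non-decreasing, subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It satisfies
\begin{equation}\label{sub}
\omega(h')\le(1+h'/h)\,\omega(h),\qquad h>0,\ h'\ge0 .
\end{equation}
For $H<1/2$ we call $\omega$ \emph{admissible} if
\begin{equation}\label{dini}
\int_0^1\omega(h)^2h^{-1-2\theta}\dd h=\int_0^1\omega(h)^2h^{1-1/H}\dd h<\infty .
\end{equation}
Equivalently, $\mu_\omega(\mathrm d\tau)=\omega(\tau^H)^2\tau^{2H-2}\dd\tau$ is a finite measure on $(0,r)$. For $0<\kappa\le1$, the modulus $h^\kappa$ is admissible exactly when $\kappa>\theta$. By \eqref{sub}, a non-zero admissible modulus exists only if $H>1/4$.

We shall use the following hypotheses.
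\begin{itemize}
\item[(H1)] $\si:[0,T]\times\R^d\to\R^{d\times m}$ is Borel and locally bounded. If $H<1/2$, then moreover:
\begin{enumerate}
\item for each $N$ there is an admissible modulus $\omega_N$ such that
\[
|\si(t,x)-\si(s,y)|\le\omega_N\bigl(|t-s|^H+|x-y|\bigr),\qquad |x|,|y|\le N;
\]
\item $\si(\cdot,\eta(\cdot-r))\in\ch(I_1)$.
\end{enumerate}
\item[(H2)] $b:[0,T]\times C([-r,T];\R^d)\to\R^d$ is measurable, and $b(t,x)$ depends only on $x|_{[-r,t]}$. There are $b_0,L_N\in L^1(0,T)$ such that:
\begin{enumerate}
\item $|b(t,x)-b(t,y)|\le L_N(t)\|x-y\|_{\infty(-r,t)}$ whenever $\|x\|_\infty,\|y\|_\infty\le N$;
\item $|b(t,x)|\le b_0(t)(1+\|x\|_{\infty(-r,t)})$.
\end{enumerate}
\item[(H3)] There are $\gamma\ge0$ and $K_0$ such that $|\si(t,x)|\le K_0R^\gamma$ for $R\ge1$ and $|x|\le R$. If $H<1/2$, there is also an admissible $\omega$ such that
\[
|\si(t,x)-\si(s,y)|\le R^\gamma\omega\bigl(|t-s|^H+|x-y|/R\bigr),\qquad R\ge1,\ |x|,|y|\le R .
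\]
\end{itemize}
We will see that the second condition in (H1) is necessary for existence. It follows from the first if $\eta$ is $H$-H\"older.

\begin{theorem}\label{t1}
Let $H\in(0,1)$, and assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}
\item[\textup{(a)}] Equation \eqref{eq} has a unique solution $X$. It is adapted to the augmented filtration of $W$ and does not depend on $\psi$. For every $\la\in(0,H)$ it has finite $1/\la$-variation on $[0,T]$.
\item[\textup{(b)}] If $\si$ is continuous, the solutions $X^\ep$ of \eqref{eq} with $W^\ep$ in place of $W$ converge to $X$ uniformly, in probability.
\item[\textup{(c)}] Assume also \textup{(H3)}, and let $e_M=1+\gamma+\dots+\gamma^{M-1}$. For every $\la\in(0,H)$ there is $c>0$ such that
\[
E\exp\Bigl(c\bigl(\|X\|_\infty+\|X\|_{1/\la\var(0,T)}\bigr)^{2/e_M}\Bigr)<\infty .
\]
\item[\textup{(d)}] If $H\ge1/2$, $b_0\in L^\rho$ and $\la\le1-1/\rho$, the $1/\la$-variation in \textup{(a)} and \textup{(c)} can be replaced by the $\la$-H\"older norm.
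\item[\textup{(e)}] The exponent $2/e_M$ cannot be increased. Let $d=m=1$, $b=0$, $\eta=1$ and $\si(x)=(1+|x|)^\gamma$, with $\gamma\ge0$ if $H\ge1/2$ and $\gamma\ge1$ if $1/4<H<1/2$. Then $\PP(\|X\|_\infty>x)\ge\exp(-Cx^{2/e_M})$ for large $x$.
\end{enumerate}
\end{theorem}

The assumptions of \cite{BR} imply (H1)--(H3) with $\gamma=1$. Take $\la=1-\alpha$ and $\rho=1/\alpha$ in (d). The norm $\|X\|_{\alpha,\infty(r)}$ of \cite{BR} is at most $C(\|\eta\|_{\alpha,\infty(-r,0)}+\|X\|_{1-\alpha(0,T)})$, so it has moments of all orders for every $H>1/2$. The assumptions of \cite{BMR} also imply (H1) and (H2).

The next two results show that the conditions for $H<1/2$ are exact.

\begin{theorem}\label{t2}
Let $H<1/2$, $T>r$ and $d=m=1$. Let $\si(t,x)=\si(x)$ be Borel and locally bounded, and assume \textup{(H2)} with $b_0\in L^{1/(1-H)}$.
\begin{enumerate}
\item[\textup{(a)}] Suppose that $|\si(\eta(\cdot-r))|$ is bounded away from zero on some non-trivial subinterval of $[0,r\wedge(T-r)]$. If \eqref{eq} has a solution, then
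\begin{equation}\label{sob}
\si\in\cs^\theta(K)\quad\text{for every compact interval }K\subset(0,\infty).
\end{equation}
If $H\le1/4$, this forces $\si$ to be almost everywhere constant on $(0,\infty)$.
\item[\textup{(b)}] Suppose that $H>1/4$, that $1/\si$ is locally bounded, and that $\si$ has an admissible modulus of continuity on $[0,\delta]$ for some $\delta>0$. Then \eqref{eq} has a solution if and only if $\si(\eta(\cdot-r))\in\ch(I_1)$ and \eqref{sob} holds. The solution is unique.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
Let $H<1/2$, $T>r$, $d=m=1$, and let $\omega$ be a modulus that is not admissible. There is a bounded $\si\ge1$ with $|\si(x)-\si(y)|\le\omega(|x-y|)$ such that \eqref{eq} has no solution, for any $\eta$, any $\psi$ and any $b$ as in Theorem~\ref{t2}.
\end{theorem}

We do not characterize individual coefficients in higher dimensions, nor their exact behaviour at the origin in Theorem~\ref{t2}(b). Also, in contrast with \cite{BR,BMR}, our null sets may depend on the coefficients.

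\begin{examples}
Let $T>r$.
\begin{enumerate}
\item[(a)] The linear example of \cite{BR} has $b(t,x)=x(t-r)$, $\eta(t)=t+r$ and a non-constant affine $\si$. It has a solution if and only if $H>1/4$, and then $E\exp(c\|X\|_\infty^{2/M})<\infty$ for some $c>0$.
\item[(b)] For $b=0$, $\eta=0$ and $\si=1+\1_{(1,\infty)}$, a solution exists if and only if $H>1/3$. Indeed, a jump belongs to $\cs^\theta$ exactly when $\theta<1/2$.
\item[(c)] For $1/4<H<1/2$, a modulus equal to $h^\theta|\log h|^{-\kappa}$ near $0$ is admissible if and only if $\kappa>1/2$.
\end{enumerate}
\end{examples}

\section{Preliminaries}\label{s3}

Enlarging the probability space if necessary, we use the representation \cite{MV}
\[
W(t)=c_H\int_\R\bigl((t-v)_+^{H-1/2}-(-v)_+^{H-1/2}\bigr)\dd B(v),
\]
where $B$ is a two-sided Brownian motion. Let $(\cf_t)$ be the augmented filtration of its increments, and let $E_a=E(\,\cdot\mid\cf_a)$.

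Fix $I=[a,a']\subset[0,T]$ and write $W=V+U$, where
\[
U(t)=c_H\int_a^{t\vee a}(t-v)^{H-1/2}\dd B(v).
\]
The whole process $V$ is $\cf_a$-measurable, and $U$ is independent of $\cf_a$. In the estimates below $\ep\le1$, the value $\ep=0$ refers to the limiting object, and constants do not depend on $\ep$ or on $p\ge2$. We write $\Delta_\tau f(s)=f(s+\tau)-f(s)$ and, for $H<1/2$,
\[
\Theta(f,\tau)=\tau^{-H}\Bigl(\int_a^{a'-\tau}|\Delta_\tau f(s)|^2\dd s\Bigr)^{1/2},
\]
with $\Theta(f,\tau)=0$ if $\tau\ge|I|$.

\subsection{Lebesgue integral}

\begin{lemma}\label{lV}
The process $V$ is $C^1$ on $(a,\infty)$, and $\int_I|\dot V^\ep-\dot V|\dd t\to0$ in $L^2$. For $\ep\ge0$ and $s<t$ in $I$,
\[
\Bigl\|\int_s^t|\dot V^\ep(v)|\dd v\Bigr\|_{L^p}\le C\sqrt p\,(t-s)^H .
\]
\end{lemma}

\begin{proof}
For $t>a$ we have $\dot V(t)=c_H(H-\frac12)\int_{-\infty}^a(t-v)^{H-3/2}\dd B(v)$, whose $L^2$ norm is $C(t-a)^{H-1}$. We claim that
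\[
\|\dot V^\ep(t)\|_{L^2}\le C(t-a)^{H-1}.
\]
If $t-a\ge2\ep$, this holds because $\dot V^\ep(t)$ is an average of $\dot V$ over $[t-\ep,t+\ep]$. If $t-a<2\ep$, independence gives $\|\dot V^\ep(t)\|_{L^2}\le\|\dot W^\ep(t)\|_{L^2}=C\ep^{H-1}$. The lemma now follows from the Gaussian moment bounds, Minkowski's inequality and dominated convergence.
\end{proof}

The next lemma is deterministic. Its first part explains why the reflection does no harm.

\begin{lemma}\label{lcomp}
Let $H<1/2$ and $|I|\le r$.
\begin{enumerate}
\item $\Theta(f,\tau)\le C\|f\|_{1\var(I)}$.
\item If $|g(t)-g(s)|\le\omega(|t-s|^H+|f(t)-f(s)|)$ on $I$, then for $\delta\le|I|$,
\[
\int_0^\delta\tau^{2H-2}\int_a^{a'-\tau}|\Delta_\tau g(s)|^2\dd s\dd\tau\le C\int_0^\delta\bigl(1+\Theta(f,\tau)^2\bigr)\mu_\omega(\mathrm d\tau).
\]
For $\delta=|I|$, the left-hand side is $\frac12[g]_I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
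We have $\int|\Delta_\tau f|^2\le\|f\|_{1\var}\int|\Delta_\tau f|\le\tau\|f\|_{1\var}^2$, and $\tau\le C\tau^{2H}$. For the second part, \eqref{sub} gives $|\Delta_\tau g|\le(2+\tau^{-H}|\Delta_\tau f|)\,\omega(\tau^H)$.
\end{proof}

\subsection{Wiener integral}

\begin{lemma}\label{lU}
Let $f$ be a bounded deterministic function on $[s,t]\subset I$, and let $\xi_\ep=\int_s^tf\dot U^\ep\dd v$. Then
\[
E|\xi_\ep|^2\le C\bigl(\|f\|_\infty^2(t-s)^{2H}+[f]_{[s,t]}^2\bigr).
\]
If $[f]_{[s,t]}<\infty$, then $\xi_\ep$ converges in $L^2$ to a limit that does not depend on $\psi$. Otherwise $E|\xi_\ep|^2\to\infty$.
\end{lemma}

\begin{proof}
By independence of the components we may take $d=m=1$. Extend $f$ by zero. The spectral representation of $W$ gives
\begin{equation}\label{spec}
\Var\int f\dot W^\ep\dd v=c\int_\R|\hat f(\zeta)|^2|\hat\psi(\ep\zeta)|^2|\zeta|^{1-2H}\dd\zeta .
\end{equation}
Let $Q(f)$ be the right-hand side with $\hat\psi$ replaced by $1$. It is the usual squared norm of a Wiener integrand (see \cite{PT}). It equals $\int f^2$ for $H=1/2$, and it equals
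\[
H(2H-1)\iint_{\R^2}\frac{f(x)f(y)}{|x-y|^{2-2H}}\dd x\dd y,\qquad
\frac{H(1-2H)}2\iint_{\R^2}\frac{|f(x)-f(y)|^2}{|x-y|^{2-2H}}\dd x\dd y
\]
for $H>1/2$ and $H<1/2$, respectively. Therefore
\[
c[f]^2_{[s,t]}\le Q(f)\le C\bigl(\|f\|_\infty^2(t-s)^{2H}+[f]^2_{[s,t]}\bigr).
\]
The variance in \eqref{spec} is at most $Q(f)$, and it tends to $Q(f)\in[0,\infty]$ by Fatou's lemma. If $Q(f)<\infty$, dominated convergence shows in the same way that the difference of two approximations, possibly with different kernels, tends to zero in $L^2$.

Finally, each of these variances is the sum of the corresponding variances for $U$ and $V$. By Lemma~\ref{lV}, the contribution of $V$ is at most $C\|f\|_\infty^2$. This gives all the assertions.
\end{proof}

\begin{proposition}\label{pint}
Let $u$ be a $\mathcal B(I)\otimes\cf_a$-measurable process with bounded paths. The integral $\int_a^\cdot u\dd W$ exists on $I$ if and only if $u\in\ch(I)$ almost surely. In that case it does not depend on $\psi$, and for $\ep\ge0$,
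\[
\int_a^tu\dd W^\ep=A^\ep(t)+G^\ep(t),\qquad A^\ep(t)=\int_a^tu\dot V^\ep\dd s .
\]
Given $\cf_a$, the process $G^\ep$ is centred Gaussian. With $F(t)=[u]^2_{[a,t]}$ and $0<\la<H$,
\begin{align}
E_a|G^\ep(t)-G^\ep(s)|^2&\le C\bigl(\|u\|_\infty^2(t-s)^{2H}+F(t)-F(s)\bigr),\label{g1}\\
\bigl(E_a\|G^\ep\|_{1/\la\var}^p\bigr)^{1/p}&\le C\sqrt p\,\|u\|_I,\label{g2}\\
\bigl(E_a\Theta(G^\ep,\tau)^p\bigr)^{1/p}&\le C\sqrt p\,\|u\|_I\qquad(H<1/2).\label{g3}
\end{align}
If $H\ge1/2$, then \eqref{g2} also holds for the $\la$-H\"older norm.
\end{proposition}

\begin{proof}
For $\ep>0$ put $G^\ep(t)=\int_a^tu\dot U^\ep\dd s$. By Lemma~\ref{lV}, $A^\ep\to A^0$ uniformly in probability, so only $G^\ep$ matters. Given $\cf_a$, we may treat $u$ as deterministic.

On the event $\{[u]_I=\infty\}$, the conditionally Gaussian vector $G^\ep(a')$ has conditional variance tending to infinity, by Lemma~\ref{lU}. Thus $|G^\ep(a')|\to\infty$ in probability on this event. This proves necessity.

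Suppose now that $u\in\ch(I)$. Lemma~\ref{lU} gives \eqref{g1}, since $[u]^2_{[s,t]}\le F(t)-F(s)$. Normalize $\|u\|_I=1$ and put $\phi(t)=t+F(t)$. This function is continuous and strictly increasing, and $\phi(I)$ has length at most $T+1$. The right-hand side of \eqref{g1} is at most $C(\phi(t)-\phi(s))^{2H}$, because either $2H<1$ or $F=0$.

By Kolmogorov's criterion and Fernique's theorem, the $\la$-H\"older norm of $G^\ep\circ\phi^{-1}$ has conditional $L^p$ norm at most $C\sqrt p$. This proves \eqref{g2}, and its H\"older version when $F=0$. It also shows that $(G^\ep)$ is conditionally tight in $C(I)$. Since $G^\ep(t)$ converges for each $t$ by Lemma~\ref{lU}, the convergence is uniform in probability, and the bounds pass to the limit.

Finally, $\int_a^{a'-\tau}\Delta_\tau F\dd s\le\tau F(a')$. Together with \eqref{g1} and Minkowski's inequality, this gives \eqref{g3}.
\end{proof}

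\section{Deterministic integral equations}\label{s4}

Once the stochastic integral is known, \eqref{eq} becomes an equation with additive forcing. The following lemma is standard; compare the proof of \cite[Theorem 4.1]{BR}.

\begin{lemma}\label{ldet}
Assume \textup{(H2)}. Let $t_0\le T$, and let $w$ be continuous on $[0,t_0]$ with $w(0)=0$. There is a unique continuous $x=\Phi(w)$ that equals $\eta$ on $[-r,0]$ and satisfies, on $[0,t_0]$,
\[
x=z+y,\qquad z(t)=\eta(0)+\int_0^tb(s,x)\dd s+w(t),\qquad y^i(t)=\max_{0\le s\le t}\bigl(z^i(s)\bigr)^- .
\]
The map $\Phi$ is non-anticipative and continuous for the uniform norm, and
\begin{equation}\label{det}
\|x\|_\infty+\|x-w\|_{1\var(0,t_0)}\le C(1+\|w\|_\infty).
\end{equation}
If $b_0\in L^\rho$ and $\la\le1-1/\rho$, then also $\|x\|_{\la(0,t_0)}\le C(1+\|w\|_{\la(0,t_0)})$.
\end{lemma}

\begin{proof}
The map $z\mapsto y$ is Lipschitz for the uniform norm on each $[0,t]$. Hence any solution satisfies
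\[
\|x\|_{\infty(-r,t)}\le C(1+\|w\|_\infty)+C\int_0^tb_0(s)\bigl(1+\|x\|_{\infty(-r,s)}\bigr)\dd s,
\]
and Gronwall's lemma bounds $\|x\|_\infty$. The drift and the monotone functions $y^i\le\|z\|_\infty$ then have variation at most $C(1+\|w\|_\infty)$. This gives \eqref{det}.

Choose $N$ larger than this bound, and replace $b(s,x)$ by $b(s,\pi_N\circ x)$, where $\pi_N$ is the projection on the ball of radius $N$. The bound is unchanged, so the two equations have the same solutions. For large $\nu$, the Picard map of the new equation is a contraction for the norm $\sup_t\exp(-\nu\int_0^tL_N)|x(t)|$. This gives existence and uniqueness. Uniqueness makes $\Phi$ non-anticipative, and Gronwall's lemma makes it locally Lipschitz.

The last assertion follows from H\"older's inequality and the bound
\[
0\le y^i(t)-y^i(s)\le\max_{s\le v\le t}\bigl(z^i(s)-z^i(v)\bigr).\qedhere
\]
\end{proof}

\section{Stochastic integral equations}\label{s5}

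Throughout the rest of the paper we write
\[
u(t)=\si(t,X(t-r)),\qquad J(t)=\int_0^tu\dd W .
\]
Thus $X$ is a solution exactly when $J$ exists and $X=\Phi(J)$.

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Step 1: Uniqueness and a continuation criterion.} This step uses only (H2) and the fact that $\si$ is Borel and locally bounded. Suppose that $X$ is an adapted solution on $[-r,(k-1)r]$. Then $u$ is determined on $I_k$, where it is bounded and $\cf_{(k-1)r}$-measurable. Proposition~\ref{pint} and Lemma~\ref{ldet} give:
\begin{equation}\label{crit}
X\text{ extends to a solution on }I_k\iff u\in\ch(I_k)\text{ almost surely}.
\end{equation}
The extension is $\Phi(J)$, so it is unique and does not depend on $\psi$. It is adapted, because the approximations of $J(t)$ involve $W$ only up to time $t+\ep$. By induction, every solution is unique and adapted. By \eqref{g2}, Lemma~\ref{lV} and \eqref{det}, it has finite $1/\la$-variation.

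\medskip
\emph{Step 2: Existence.} For $H\ge1/2$, the condition in \eqref{crit} always holds. Let $H<1/2$. The condition holds for $k=1$ by (H1). Suppose that $X$ has been constructed up to the end of $I_k=[a,a']$, with $k<M$.

Write $J-J(a)=A+G$ on $I_k$, as in Proposition~\ref{pint}. By \eqref{det}, the process $X-G$ has bounded variation on $I_k$. Lemma~\ref{lcomp} gives
\begin{equation}\label{key}
\Theta(X,\tau)\le\Theta(G,\tau)+C\bigl(1+\|J\|_{\infty(0,a')}+\|A\|_{1\var}\bigr).
\end{equation}
For an admissible $\omega$ and $\delta\le r$, the bound \eqref{g3} yields
\begin{equation}\label{key2}
E_a\int_0^\delta\Theta(G,\tau)^2\mu_\omega(\mathrm d\tau)\le C\|u\|_{I_k}^2\,\mu_\omega((0,\delta))<\infty .
\end{equation}
Hence, almost surely, $\int(1+\Theta(X,\tau)^2)\mu_{\omega_N}(\mathrm d\tau)<\infty$ for all integers $N$. Take $N\ge\|X\|_{\infty(I_k)}$ and apply Lemma~\ref{lcomp} with $f=X$ and $g=u(\cdot+r)$. We obtain $u\in\ch(I_{k+1})$, which proves (a).

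\medskip
\emph{Step 3: Approximation.} The process $X^\ep$ is constructed by steps from Lemma~\ref{ldet}, and $X^\ep(t)$ is $\cf_{t+\ep}$-measurable. Let $\ep<r/2$ and $I_k'=[(k-1)r/2,(kr/2)\wedge T]$. On $I'_k$, the process $u^\ep=\si(\cdot,X^\ep(\cdot-r))$ is $\cf_{(k-1)r/2}$-measurable. Thus Proposition~\ref{pint} and Step 2 apply to $X^\ep$ on these intervals, with constants independent of $\ep$.

We show that $\|u^\ep-u\|_{I_k'}\to0$ in probability for every $k$. For $k\le2$ we have $u^\ep=u$. Assume the claim for all indices up to $k$. Applying \eqref{g2} and Lemma~\ref{lV} to $u^\ep-u$, we get
\[
\int_0^\cdot u^\ep\dd W^\ep=\int_0^\cdot(u^\ep-u)\dd W^\ep+\int_0^\cdot u\dd W^\ep\longrightarrow J
\]
uniformly up to the end of $I_k'$, in probability. By Lemma~\ref{ldet}, $X^\ep\to X$ in the same sense. Since $\si$ is continuous, $\|u^\ep-u\|_{\infty(I'_{k+2})}\to0$.

If $H<1/2$, split $[u^\ep-u]^2_{I'_{k+2}}$ according to the size of $|t-s|$. The part $|t-s|\ge\delta$ tends to zero for each fixed $\delta$. On the event that $X^\ep$ and $X$ are bounded by $N$ on $I_k'$, Lemma~\ref{lcomp} bounds the remaining part by
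\[
C\int_0^\delta\bigl(1+\Theta(X^\ep,\tau)^2+\Theta(X,\tau)^2\bigr)\mu_{\omega_N}(\mathrm d\tau).
\]
The quantities $\|u^\ep\|_{I_k'}$ and the last term of \eqref{key} for $X^\ep$ are bounded in probability as $\ep\to0$. By \eqref{key} and \eqref{key2}, the displayed integral therefore tends to zero in probability as $\delta\to0$, uniformly for small $\ep$. This proves the claim for $k+2$, and (b) follows.

\medskip
\emph{Step 4: Integrability.} Put $e_0=0$, $e_k=1+\gamma e_{k-1}$ and $\kappa_k=\|u\|_{I_k}$. The sequence $(e_k)$ is non-decreasing. We prove by induction that
\begin{equation}\label{mom}
\|\kappa_k\|_{L^p}\le Cp^{\gamma e_{k-1}/2},\qquad p\ge2 .
\end{equation}
This is clear for $k=1$, since $\kappa_1$ is deterministic. Assume it up to $k$, and let $I_k=[a,a']$.

By \eqref{g2}, Lemma~\ref{lV} and the Cauchy--Schwarz inequality, $\|J\|_{1/\la\var(0,a')}$ and $\|A\|_{1\var(I_k)}$ have $L^p$ norms at most $Cp^{e_k/2}$. By \eqref{det}, the same is true of
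\[
R=1+\|X\|_{\infty(-r,a')}\qquad\text{and}\qquad\|X\|_{1/\la\var(0,a')} .
\]
If $H<1/2$, it is also true of $\Theta(X,\tau)$, uniformly in $\tau$, by \eqref{g3} and \eqref{key}.

Let $k<M$. Fix $p$ and put $\Lambda=p^{e_k/2}$. By (H3), $\|u\|_{\infty(I_{k+1})}\le K_0R^\gamma$. If $H<1/2$, use (H3) with $R+\Lambda$ in place of $R$, and Lemma~\ref{lcomp} with $f=X/\Lambda$. This gives
\[
[u]_{I_{k+1}}\le C(R+\Lambda)^\gamma\Bigl(\int_0^r\bigl(1+\Lambda^{-2}\Theta(X,\tau)^2\bigr)\mu_\omega(\mathrm d\tau)\Bigr)^{1/2}.
\]
The first factor has $L^{2p}$ norm at most $C\Lambda^\gamma$. By Minkowski's inequality, the second has $L^{2p}$ norm at most $C$. This proves \eqref{mom} for $k+1$.

Taking $k=M$, we find that $\|X\|_\infty+\|X\|_{1/\la\var(0,T)}$ has $L^p$ norm at most $Cp^{e_M/2}$. Expanding the exponential gives (c).

For (d), use the H\"older versions of \eqref{g2} and of Lemma~\ref{ldet}. The increments of $A$ are bounded by those of $\|u\|_\infty\int_a^\cdot|\dot V|$. By Lemma~\ref{lV} and Kolmogorov's criterion, the $\la$-H\"older norm of $\int_a^\cdot|\dot V|$ has $L^p$ norm at most $C\sqrt p$. The argument is otherwise unchanged.

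\medskip
\emph{Step 5: The lower bound.} The data in (e) satisfy (H1)--(H3). For $n\ge1$, shift $B$ in the Cameron--Martin direction with derivative $cn\,v^{1/2-H}\1_{(0,T+1)}(v)$. For the right constant $c$, this gives a probability $\Q_n$ under which $\widetilde W(t)=W(t)-nt_+$, $t\le T+1$, is a fractional Brownian motion. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\Q_n(\Gamma)^2\le \exp(Cn^2)\,\PP(\Gamma)\quad\text{for every event }\Gamma .
\end{equation}
Apply Markov's inequality and \eqref{mom} with $p$ a large multiple of $n^2$. By \eqref{cs}, there is $C'$ such that $\Q_n(\kappa_k>C'n^{\gamma e_{k-1}})\to0$. On $I_k=[a,a']$ we have
\[
X(t)\ge J(t)-J(a)=n\int_a^tu\dd s+\int_a^tu\dd\widetilde W .
\]
By \eqref{g2} and Lemma~\ref{lV} under $\Q_n$, the supremum of the last integral, divided by $n^{\gamma e_{k-1}}$, is bounded in $\Q_n$-probability.

Let $\delta=|I_M|/M$. We claim that, with $\Q_n$-probability tending to one, $X\ge cn^{e_k}$ on $[a+k\delta,a']$. For $k=1$, or by the claim for $k-1$, we have $u\ge cn^{\gamma e_{k-1}}$ on $[a+(k-1)\delta,a']$. Also $u\ge0$ everywhere. Thus $n\int_a^tu\dd s\ge c\delta n^{e_k}$ for $t\ge a+k\delta$, and this dominates the stochastic integral. The claim follows.

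For $k=M$, \eqref{cs} gives $\PP(X(T)\ge cn^{e_M})\ge\frac12\exp(-Cn^2)$ for large $n$. This proves (e).
\end{proof}

\section{Optimality of the conditions}\label{s6}

In this section $d=m=1$ and $H<1/2$. Let $I=[a,a']\subset[0,T]$ with $|I|\le r$. For $\varphi\in L^{1/(1-H)}(I)$, extended by zero, put
\[
k_\varphi(v)=c\int_a^{v\vee a}(v-s)^{-1/2-H}\varphi(s)\dd s .
\]
The semigroup property of fractional integrals and the Hardy--Littlewood inequality \cite{SKM} give, for the right constant $c$ and $t\ge a$,
\begin{equation}\label{hls}
c_H\int_a^t(t-v)^{H-1/2}k_\varphi(v)\dd v=\int_a^t\varphi\dd s,\qquad
\|k_\varphi\|_{L^2(\R)}\le C\|\varphi\|_{L^{1/(1-H)}(I)} .
\end{equation}
Thus adding $\int_a^\cdot k_\varphi$ to $B$ adds $\int_a^\cdot\varphi$ to $U$.

\subsection{Functions of a Gaussian process}

Let $y$ and $u$ be deterministic. Assume that $y$ is continuous with bounded variation, and that $u\in\ch(I)$ with $|u|\ge c>0$. Put
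\[
\Xi(t)=y(t)+\int_a^tu\dd U,\qquad t\in I .
\]
Constants in this subsection may depend on $y$ and $u$. The process $\Xi$ has three properties.

First, by \eqref{g1} and the bounded variation of $y$, there is a bounded non-decreasing $F$ with
\begin{equation}\label{up}
E|\Xi(t)-\Xi(s)|^2\le C(t-s)^{2H}+F(t)-F(s).
\end{equation}

Second, for every step function $f$,
\begin{equation}\label{low}
\Var\int_If\dd\Xi\ge c\|f\|^2_{L^{1/H}(I)} .
\end{equation}
Indeed, for bounded $\varphi$, \eqref{hls} shows that the covariance of $\int fu\dd U$ and $\int k_\varphi\dd B$ is $\int fu\varphi\dd s$. Now use the Cauchy--Schwarz inequality and duality. By \eqref{low}, an increment over an interval of length $\ell$ has conditional variance at least $c\ell^{2H}$, given finitely many increments over intervals that do not overlap it. Hence increments over non-overlapping intervals of lengths $\ell_1,\dots,\ell_n$ have covariance determinant at least $c^n\prod_i\ell_i^{2H}$.

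Third, if $h$ is Lipschitz and $h(a)=0$, the laws of $\Xi$ and $\Xi+h$ are equivalent. This is the Cameron--Martin theorem together with \eqref{hls} for $\varphi=h'/u$.

\begin{lemma}\label{lsuf}
Let $\theta<1$, and let $g\in\cs^\theta(\R)$ be bounded and Borel with compact support. Then $g(\Xi)\in\ch(I)$ almost surely.
\end{lemma}

\begin{proof}
Put $D(h)=\sup_{|h'|\le h}\|g(\cdot+h')-g\|_{L^2(\R)}$. By Plancherel's theorem,
\[
D(h)^2\le C\int|\hat g(\zeta)|^2\min(1,h^2\zeta^2)\dd\zeta,\qquad\int|\hat g(\zeta)|^2|\zeta|^{2\theta}\dd\zeta<\infty .
\]
So $D$ is an admissible modulus, and $D(h)\le Ch^\theta$.

By \eqref{low}, the conditional density of $\Xi(s)$ given $\Delta_\tau\Xi(s)$ is at most $C(s-a)^{-H}$. By \eqref{sub}, $ED(|\xi|)^2\le4D(\|\xi\|_{L^2})^2$ for any random variable $\xi\in L^2$. Using \eqref{up}, we get
\[
E|g(\Xi(s+\tau))-g(\Xi(s))|^2\le C(s-a)^{-H}\bigl(D(\tau^H)^2+(\Delta_\tau F(s))^\theta\bigr).
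\]
We use this for $s\ge a+\tau$, and the boundedness of $g$ for $s<a+\tau$. Since $\int\Delta_\tau F\dd s\le C\tau$, H\"older's inequality gives
\[
\int_{a+\tau}^{a'-\tau}\frac{(\Delta_\tau F(s))^\theta}{(s-a)^H}\dd s\le C\tau^\theta\Bigl(\int_\tau^rs^{-H/(1-\theta)}\dd s\Bigr)^{1-\theta}\le C(\tau^\theta+\tau^{1-H})(1+|\log\tau|).
\]
Therefore
\[
E[g(\Xi)]_I^2\le C\int_0^r\Bigl(\tau+D(\tau^H)^2+(\tau^\theta+\tau^{1-H})(1+|\log\tau|)\Bigr)\tau^{2H-2}\dd\tau .
\]
This is finite, because $D$ is admissible and both $\theta$ and $1-H$ exceed $1-2H$.
\end{proof}

\begin{lemma}\label{lnec}
Let $y(a)>0$. Let $\si$ be Borel and locally bounded, with $\si\notin\cs^\theta(K)$ for some compact interval $K\subset(0,\infty)$. Then, with positive probability, there is $t\in(a,a']$ such that $\Xi>0$ on $[a,t]$ and $\si(\Xi)\notin\ch([a,t])$.
\end{lemma}

\begin{proof}
Fix $a<a_1<a_2<a'$. For $0<\tau\le\tau_0=a'-a_2$, put
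\begin{gather*}
g_\tau(x,h)=|\si(x+h)-\si(x)|^2\,\1_{\{x\in K,\ x+h\in K,\ |h|\le\tau^H\}},\\
m_\tau=\tau^{-H}\iint g_\tau\dd x\dd h,\qquad S_\tau=\int_{a_1}^{a_2}g_\tau\bigl(\Xi(s),\Delta_\tau\Xi(s)\bigr)\dd s .
\end{gather*}
For small $h$ we have $\int_{|h|^{1/H}}^{\tau_0}\tau^{H-2}\dd\tau\ge c|h|^{-1-2\theta}$. By Tonelli's theorem and the assumption on $\si$, it follows that $\int_0^{\tau_0}m_\tau\tau^{2H-2}\dd\tau=\infty$. Since $\tau^{2H-1}$ is integrable at $0$,
\begin{equation}\label{div}
\int_{\mathcal T}m_\tau\tau^{2H-2}\dd\tau=\infty,\qquad\mathcal T=\{\tau\le\tau_0:m_\tau\ge\tau\}.
\end{equation}

\emph{Step 1: Two moments of $S_\tau$.} By Markov's inequality, $\Delta_\tau F(s)\le C\tau$ on at least half of $[a_1,a_2]$. For such $s$, the Gaussian vector $(\Xi(s),\tau^{-H}\Delta_\tau\Xi(s))$ has bounded second moments by \eqref{up}. Its covariance determinant is bounded below by \eqref{low}. Its density is therefore bounded below on $K\times[-1,1]$, and $ES_\tau\ge cm_\tau$.

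For every $s\in[a_1,a_2]$, the density of $(\Xi(s),\Delta_\tau\Xi(s))$ is at most $C\tau^{-H}$. If $s'>s+\tau$, the vector
\[
\bigl(\Xi(s),\Delta_\tau\Xi(s),\Xi(s'),\Delta_\tau\Xi(s')\bigr)
\]
is a volume-preserving affine image of four consecutive increments. Its density is thus at most $C\tau^{-2H}(s'-s-\tau)^{-H}$. For $|s-s'|\le\tau$ we bound one factor $g_\tau$ by a constant. This gives $ES_\tau^2\le C(m_\tau^2+\tau m_\tau)$. By the Paley--Zygmund inequality, there are $c_0,c_1>0$ such that
\[
\PP(S_\tau\ge c_1m_\tau)\ge c_0,\qquad\tau\in\mathcal T .
\]

\emph{Step 2: Divergence.} We use Jeulin's argument \cite{J}. Let $S=\int_0^{\tau_0}S_\tau\tau^{2H-2}\dd\tau$. If $\PP(S\le N)>1-c_0$ for some $N$, then
\[
N\ge E\bigl(S\1_{\{S\le N\}}\bigr)\ge c_1\bigl(\PP(S\le N)+c_0-1\bigr)\int_{\mathcal T}m_\tau\tau^{2H-2}\dd\tau,
\]
which contradicts \eqref{div}. Hence $\PP(S=\infty)\ge c_0$.

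\medskip
\emph{Step 3: Positivity of the path.} The compact set $\{t\in[a_1,a']:\Xi(t)\in K\}$ is covered by finitely many closed subintervals of $[a_1,a']$ on which $\Xi>0$. Their endpoints can be taken in a fixed countable set. If $\si(\Xi)$ belongs to $\ch$ on each of them, then $S<\infty$. So there is a deterministic $[t_1,t_2]\subset[a_1,a']$ such that, with positive probability, $\Xi>0$ on $[t_1,t_2]$ and $\si(\Xi)\notin\ch([t_1,t_2])$.

Let $h(t)=((t-a)(t_1-t))_+$. On this event $\Xi(a)>0$ and $\Xi(t_1)>0$, so $\Xi+nh>0$ on $[a,t_2]$ for large $n$. Moreover $\Xi+nh=\Xi$ on $[t_1,t_2]$. Thus, for some fixed $n$, the conclusion holds for $\Xi+nh$ with $t=t_2$. The laws of $\Xi+nh$ and $\Xi$ are equivalent, so it holds for $\Xi$.
\end{proof}

\subsection{Back to the reflected equation}

Assume the hypotheses of Theorem~\ref{t2}, and let $X$ be a solution up to time $a'$. On $I$, the process $u=\si(X(\cdot-r))$ is $\cf_a$-measurable, and it belongs to $\ch(I)$ by Proposition~\ref{pint}. Put
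\[
\Xi=X(a)+\int_a^\cdot u\dd W,\qquad
\Omega_N=\bigl\{|u|\ge1/N\text{ a.e. on }I,\ \|X\|_{\infty(-r,a)}<N,\ X(a)>0\bigr\}\in\cf_a .
\]
On $\Omega_N$, the conditional law of $\Xi$ given $\cf_a$ is of the type just studied, with $y=X(a)+\int_a^\cdot u\dot V\dd s$. We remove the drift by Girsanov's theorem, as in \cite{NO}.

\begin{lemma}\label{lgir}
For each $N$ there are a probability $\Q$, equivalent to $\PP$ and equal to it on $\cf_a$, and a continuous process $\Xi_N$ on $I$, with the following properties.
\begin{enumerate}
\item Given $\cf_a$, the law of $\Xi_N$ under $\Q$ is the law of $\Xi$ under $\PP$.
\item On $\Omega_N$, the processes $X$ and $\Xi_N$ coincide until their common exit time from $(0,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in I$ put
\[
\varphi(s)=\1_{\Omega_N}\1_{\{\|X\|_{\infty(-r,s)}\le N\}}\frac{b(s,X)}{u(s)},\qquad\Xi_N=\Xi+\int_a^\cdot u\varphi\dd s .
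\]
We have $|\varphi|\le N(N+1)b_0$. By \eqref{hls}, the adapted process $k_\varphi$ has $L^2(\R)$ norm bounded by a constant. Girsanov's theorem gives an equivalent probability $\Q$, equal to $\PP$ on $\cf_a$, under which $B+\int_a^\cdot k_\varphi$ is an $(\cf_t)$-Brownian motion after time $a$. The corresponding fractional Brownian motion is $\widetilde W=W+\int_a^\cdot\varphi$. By Definition~\ref{def}, $\Xi_N=X(a)+\int_a^\cdot u\dd\widetilde W$, which proves the first property.

While $X$ stays in $(0,N)$, the regulator is constant and $u\varphi=b(\cdot,X)$ on $\Omega_N$. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
(a) Let $X$ be a solution, and let $|u|\ge c>0$ on $[a_0,a']\subset[0,r\wedge(T-r)]$. There is $a\in(a_0,a')$ with $\PP(X(a)>0)>0$. Otherwise $X$ would vanish on $[a_0,a']$, and \eqref{eq} would give
\[
\int_{a_0}^{a'}u\dd W\le\|b_0\|_{L^1}\bigl(1+\|X\|_{\infty(-r,a_0)}\bigr).
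\]
This is impossible. The right-hand side is $\cf_{a_0}$-measurable, while by \eqref{low} the left-hand side is a non-degenerate Gaussian variable given $\cf_{a_0}$.

Suppose that \eqref{sob} fails, and apply Lemma~\ref{lnec} on $I=[a,a']$, conditionally on $\cf_a$. For some $N$, the following event has positive probability: $\Omega_N$ occurs, and for some $t$ we have $0<\Xi<N$ on $[a,t]$ and $\si(\Xi)\notin\ch([a,t])$. By Lemma~\ref{lgir}, the same is true with $\Xi_N$ in place of $\Xi$, and then with $X$. Thus $u\notin\ch([a+r,a'+r])$ with positive probability. This contradicts Proposition~\ref{pint}.

If $H\le1/4$, then $\theta\ge1$, and \eqref{sob} implies $\int_K\int_K|\si(x)-\si(y)|^2|x-y|^{-3}\dd x\dd y<\infty$. A measurable function with this property is almost everywhere constant on $K$ \cite{Br}.

\medskip
(b) The two conditions are necessary by \eqref{crit} and (a). Uniqueness was proved in Step 1 of Section~\ref{s5}.

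Conversely, assume both conditions. By \eqref{crit}, it suffices to show that if $X$ exists up to the end of $I_k$, then $\si(X)\in\ch(I_k)$ almost surely. Consider the countably many intervals $I\subset I_k$ whose endpoints are rational or are endpoints of $I_k$. By compactness, $I_k$ is covered by finitely many of them, on each of which either $X\le\delta$ or $X>0$.

The function $\si(\cdot\wedge\delta)$ has an admissible modulus on $[0,\infty)$. So Step 2 of Section~\ref{s5} gives $\si(X\wedge\delta)\in\ch(I_k)$ almost surely. This settles the intervals on which $X\le\delta$.

For the others, let $\chi_N$ be smooth, compactly supported in $(0,\infty)$, and equal to $1$ on $[1/N,N]$. Since $\theta<1$, \eqref{sob} gives $\si\chi_N\in\cs^\theta(\R)$. By Lemmas~\ref{lsuf} and~\ref{lgir}, $(\si\chi_N)(\Xi_N)\in\ch(I)$ almost surely on $\Omega_N$, for all $I$ and $N$. If $X>0$ on $I$, then for large $N$ the event $\Omega_N$ occurs and $1/N\le X<N$ on $I$. Hence $\si(X)=(\si\chi_N)(\Xi_N)\in\ch(I)$.
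\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Add a constant to the function of Lemma~\ref{llac} so that it is at least $1$, and apply Theorem~\ref{t2}(a).
\end{proof}

\appendix
\renewcommand{\thesection}{A}
\section*{Appendix}
\setcounter{theorem}{0}

The following construction is of a classical lacunary type. We include it because no regularity of the modulus is assumed.

\begin{lemma}\label{llac}
If $H<1/2$ and $\omega$ is a modulus that is not admissible, there is a bounded function $g$ with $|g(x)-g(y)|\le\omega(|x-y|)$ that does not satisfy \eqref{sob}.
\end{lemma}

\begin{proof}
If $\theta\ge1$, take $g(x)=\omega(|x|\wedge1)$. It is continuous and not constant on $(0,\infty)$, so \eqref{sob} fails by the result of \cite{Br} quoted above.

Let $\theta<1$. For $n\ge0$ put $a_n=\min(\omega(2^{-n}),2^{-n\theta})$ and $c_n=2^{n\theta}a_n\in(0,1]$. Since \eqref{dini} fails, $\sum c_n^2=\infty$. Fix $0<\delta<\min(\theta,1-\theta)$ and let
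\[
P=\{n\ge0:\ c_j\le2^{\delta|j-n|}c_n\text{ for all }j\ge0\}.
\]
For each $j$, the sequence $n\mapsto2^{-\delta|n-j|}c_n$ attains its maximum, and any maximizer $n$ lies in $P$ by the triangle inequality. For this $n$ we have $c_j\le2^{-\delta|n-j|}c_n$. Hence $\sum_jc_j^2\le C\sum_{n\in P}c_n^2$, and the last sum diverges.

For $n<n'$ in $P$ we have
\[
a_{n'}\le2^{-(\theta-\delta)(n'-n)}a_n,\qquad2^na_n\le2^{-(1-\theta-\delta)(n'-n)}\,2^{n'}a_{n'} .
\]
So $g(x)=\sum_{n\in P}a_n\cos(2^nx)$ is bounded, and for $h>0$,
\[
|g(x+h)-g(x)|\le h\sum_{n\in P,\ 2^{-n}\ge h}2^na_n+2\sum_{n\in P,\ 2^{-n}<h}a_n\le C\omega(h).
\]
Indeed, each sum is at most a constant times its largest term. For the first sum we use that $2^nh\,\omega(2^{-n})\le2\omega(h)$ when $2^{-n}\ge h$, by \eqref{sub}.

On the other hand, Parseval's identity gives
\[
\int_0^1\int_1^{1+2\pi}\frac{|g(x+h)-g(x)|^2}{h^{1+2\theta}}\dd x\dd h
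=4\pi\sum_{n\in P}a_n^2\int_0^1\frac{\sin^2(2^{n-1}h)}{h^{1+2\theta}}\dd h\ge c\sum_{n\in P}c_n^2=\infty .
\]
Thus $g\notin\cs^\theta([1,2+2\pi])$, and $g/C$ has the required properties.
\end{proof}

\end{document}
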